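\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Finite-Blocklength Bound for Sequential Transmission over BSC with Noiseless Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the small-enough difference (SED) encoder of Naghshvar \emph{et al.} for the binary symmetric channel (BSC) with noiseless feedback. Yang and Wesel bounded its average blocklength by combining optional stopping with a first-passage analysis of a generalized Markov chain. We prove their bound, with a smaller constant, by writing down one explicit piecewise linear function of the log-likelihood ratio of the transmitted message. The function stays nonnegative until decoding and loses at least one unit per channel use on average, so its initial value bounds the average blocklength. The proof is self-contained and uses only Bayes' rule, the inequality $4r(1-r)\le1$, and a telescoping sum.
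\end{abstract}

\section{Introduction}

Although the capacity of a memoryless channel is the same with and without feedback \cite{Shannon1956}, feedback lets the transmission last only as long as the realized noise requires. Burnashev \cite{Burnashev1976} found the optimal error exponent of such variable-length codes. His scheme has a \emph{communication phase}, which produces a candidate message, and a \emph{confirmation phase}, which tests it. For the binary symmetric channel (BSC), encoding according to the receiver's posterior goes back to Horstein \cite{Horstein1963}; see also \cite{Shayevitz2011}. Polyanskiy \emph{et al.} \cite{Polyanskiy2011} quantified the gain of variable-length coding at finite blocklength.

Naghshvar \emph{et al.} \cite{Naghshvar2012,Naghshvar2015} attained Burnashev's exponent with a deterministic rule, now called the \emph{small-enough difference} (SED) encoder. Yang and Wesel \cite{Yang2020} gave a much sharper bound on its average blocklength over the BSC, restated below as Theorem~\ref{thm: YW}. Their argument cuts the transmission at the first time the posterior of the transmitted message reaches $1/2$. The first part is handled by optional stopping, after Azuma's inequality has shown that this time is finite. The second part is handled by solving the first-passage equations of a generalized Markov chain, with a separate estimate for each ``fallback'' to the communication phase.

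Later work gives related bounds. Yang \emph{et al.} \cite[Th.~7]{Yang2022} add a surrogate submartingale to the same decomposition in order to control the overshoot. Antonini \emph{et al.} \cite{Antonini2024} refine that bound and relax the SED rule. Yavas \cite{Yavas2026} treats a broad class of symmetric binary-input channels by analyzing communication, confirmation, and recovery separately. A different route, due to Burnashev and Zigangirov \cite{Burnashev1975}, merges the two phases into one submartingale built from linear and exponential pieces; see \cite[Lemma~8]{Naghshvar2015} and its optimized form \cite[Th.~4]{Yang2022}. Neither bound of \cite{Yang2022} implies Theorem~\ref{thm: YW} for all parameters (see Sec.~\ref{sec: numerical}).

Here we derive Theorem~\ref{thm: YW} from a single one-step inequality for an explicit \emph{potential function}. No auxiliary stopping time, finiteness lemma, optional stopping theorem, surrogate process, or system of first-passage equations is needed, and fallbacks are never counted. The bound obtained is strictly smaller than that of Theorem~\ref{thm: YW}.

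Several ingredients are borrowed. The one-step law of the log-likelihood ratio is from \cite{Naghshvar2012}, and the division of the confirmation phase into levels of equal width is from \cite{Yang2020}. Spending surplus drift to offset overshoot is the idea behind the surrogate process of \cite{Yang2022,Antonini2024}. Bounding a mean stopping time by a drift inequality is Foster's method \cite{Foster1953}, and the exponential factor in our potential is the classical gambler's-ruin martingale. The contribution is the particular potential, which is exact in the confirmation phase and in which surplus drift and overshoot cancel.

Sec.~\ref{sec: setup} describes the scheme and states the bound of Yang and Wesel. Sec.~\ref{sec: potential} contains the complete proof. Sec.~\ref{sec: numerical} compares the constants.

\section{Problem Setup}
\label{sec: setup}

Fix a BSC$(p)$ with $0<p<1/2$, and write $q=1-p$ and $\delta=q-p$. With logarithms to base $2$, the channel constants are
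\begin{align}
C_2&=\log\frac qp,\qquad C_1=q\log\frac qp+p\log\frac pq=\delta C_2,\label{eq: C1C2}\\
C&=q\log 2q+p\log 2p=\log 2q-pC_2,\label{eq: C}
\end{align}
where $C=1-H(p)>0$ is the capacity and $\log 2q$ means $\log(2q)$. Since $4pq\le1$,
\begin{align}
0<2\log 2q\le C_2.\label{eq: half step}
\end{align}

The message $\theta$ is uniform on $\Omega=\{1,\dots,M\}$, where $M\ge2$. After $t$ channel uses, both terminals know the outputs $Y^t$ and hence the posteriors $\rho_j(t)=\Pr\{\theta=j\mid Y^t\}$, all of which lie in $(0,1)$. As a function of $Y^t$, the encoder splits $\Omega$ into sets $S_0(t)$ and $S_1(t)$, and it sends $X_{t+1}=x$ when $\theta\in S_x(t)$. Put $\pi_x(t)=\sum_{j\in S_x(t)}\rho_j(t)$. The SED rule as stated in \cite{Yang2020} is
\begin{align}
0\le\pi_0(t)-\pi_1(t)<\min_{j\in S_0(t)}\rho_j(t).\label{eq: SED strict}
\end{align}
We use only the following consequence of \eqref{eq: SED strict}, which is the relaxed rule of \cite{Yang2022}:
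\begin{align}
\pi_x(t)-\rho_j(t)\le\pi_{1-x}(t),\quad x\in\{0,1\},\ j\in S_x(t).\label{eq: SED}
\end{align}
Any partition minimizing $|\pi_0(t)-\pi_1(t)|$ satisfies \eqref{eq: SED}, since moving a violating $j$ to the other set would reduce the difference.

Given $0<\epsilon\le1/2$, the receiver stops at
\begin{align}
\tau=\min\{t\ge0:\max_{j\in\Omega}\rho_j(t)\ge1-\epsilon\}\label{eq: stopping rule}
\end{align}
and outputs a most likely message, so it errs with probability at most $\epsilon$.\footnote{The range $\epsilon\le1/2$ is implicit in \cite{Yang2020}, where the posterior reaches $1/2$ no later than $1-\epsilon$. Some restriction is necessary, because the right side of \eqref{eq: YW} tends to $-\infty$ as $\epsilon\to1$. For $M=1$ we have $\tau=0$.} Let
\begin{align}
n=\left\lceil\frac{\log\frac{1-\epsilon}{\epsilon}}{C_2}\right\rceil\ge0.
\end{align}
Our goal is the following theorem.

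\begin{theorem}[Yang and Wesel, {\cite[Th.~2]{Yang2020}}]\label{thm: YW}
Over the BSC$(p)$, $0<p<1/2$, the SED encoder with the stopping rule \eqref{eq: stopping rule} has
\begin{align}
\E[\tau]\le\frac{\log M}{C}+\frac{nC_2}{C_1}
+\frac{pC_2}{C_1}\left(\frac{C_1+C_2}{C}-\frac{C_2}{C_1}\right)+\frac{C_1}{C}.\label{eq: YW}
\end{align}
\end{theorem}

\section{The Potential Analysis on Average Blocklengths}
\label{sec: potential}

We prove a sharper statement, which holds for each message separately.

\begin{theorem}\label{thm: main}
Over the BSC$(p)$, $0<p<1/2$, every encoder obeying \eqref{eq: SED} satisfies, for every $i\in\Omega$,
\begin{align}
\E[\tau\mid\theta=i]\le{}&\frac{\log(M-1)+\log 2q}{C}+\frac{nC_2}{C_1}\notag\\
&+\frac{pC_2}{C_1}\left(\frac{C_2}{C}-\frac{C_2}{C_1}\right).\label{eq: main}
\end{align}
\end{theorem}

Theorem~\ref{thm: YW} follows by averaging over $i$. Indeed, $pC_2+C_1=qC_2$, so the right side of \eqref{eq: YW} exceeds that of \eqref{eq: main} by
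\begin{align*}
\frac1C\left(\log\frac{M}{M-1}+qC_2-\log 2q\right),
\end{align*}
which is positive by \eqref{eq: half step}.

From now on, fix $i\in\Omega$ and consider its log-likelihood ratio
\begin{align}
U_i(t)=\log\frac{\rho_i(t)}{1-\rho_i(t)},\qquad U_i(0)=-\log(M-1).
\end{align}

\subsection{The One-Step Law of Naghshvar et al.}

The encoder enters the proof only through the next lemma. It is essentially contained in \cite{Naghshvar2012,Yang2020}, and we prove it in full.

\begin{lemma}\label{lem: step}
Given $Y^t$ and $\theta=i$, there is $r\in[p,1/2]$ such that $U_i(t+1)-U_i(t)$ equals
\begin{align*}
w_+&=\log\frac qr\in(0,C_2] &&\text{with probability } q,\\
w_-&=\log\frac p{1-r}<0 &&\text{with probability } p.
\end{align*}
If $U_i(t)>0$, then $r=p$, so that $w_\pm=\pm C_2$.
\end{lemma}

\begin{IEEEproof}
Omit the argument $t$ and let $i\in S_x$. Given $Y^t$ and $\theta\ne i$, the next input is $x$ with probability $a=(\pi_x-\rho_i)/(1-\rho_i)$. Taking $j=i$ in \eqref{eq: SED} gives $a\le1-a$. Under the same conditioning, the next output is therefore $x$ with probability $r=p+\delta a\in[p,1/2]$. Given $Y^t$ and $\theta=i$, it is $x$ with probability $q$. By Bayes' rule, the odds of $\theta=i$ are multiplied by $q/r$ if the output is $x$, and by $p/(1-r)$ otherwise.

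If $\rho_i>1/2$, any other $j\in S_x$ would have $\pi_x-\rho_j\ge\rho_i>\pi_{1-x}$, contrary to \eqref{eq: SED}. Hence $a=0$ and $r=p$.
\end{IEEEproof}

\subsection{The Potential Function: Proof of Theorem \ref{thm: main}}

For integers $k\ge0$, define the affine functions
\begin{align}
V_k(u)=\frac{n+1-k}{\delta}+\left(\frac pq\right)^{k}\frac{A+kC_2-u}{C},\label{eq: Vk}
\end{align}
where
\begin{align}
A=\log 2q+\frac{pC_2}{\delta}-\frac{qC}{\delta^2}.\label{eq: A}
\end{align}
The \emph{level} of $u\in\mathbb R$ is $k(u)=\max\{0,\lceil u/C_2\rceil\}$, and the potential is
\begin{align}
V(u)=V_{k(u)}(u).
\end{align}
The constant $A$ is chosen so that $V_0$ and $V_1$ meet at $u=\log 2q$:
\begin{align}
V_1(u)-V_0(u)&=\frac{pC_2+\delta(u-A)}{qC}-\frac1\delta\notag\\
&=\frac{\delta}{qC}\,(u-\log 2q).\label{eq: V1V0}
\end{align}

\begin{lemma}\label{lem: drift}
For every $t\ge0$,
\begin{align*}
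\E[V(U_i(t+1))\mid Y^t,\theta=i]\le V(U_i(t))-1.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $u=U_i(t)$, and take $r$ and $w_\pm$ from Lemma~\ref{lem: step}.

Suppose $u>0$, so that $k=k(u)\ge1$. A step of $\pm C_2$ changes the level to $k\pm1$ and leaves $kC_2-u$ unchanged. The second term of \eqref{eq: Vk} keeps its mean, because
\begin{align*}
q(p/q)^{k+1}+p(p/q)^{k-1}=(p/q)^k.
\end{align*}
The level rises by $q-p=\delta$ on average, so the first term falls by exactly $1$ on average.

Suppose $u\le0$. Write $w_+=\log 2q+s$, where $s=-\log 2r\ge0$. Since $4r(1-r)\le1$, we have $w_-\ge\log 2p-s$, and so
\begin{align}
qw_++pw_-\ge C+\delta s.\label{eq: surplus}
\end{align}
The point $u+w_-$ has level $0$. The point $u+w_+$ has level $0$ or $1$, and $u+w_+-\log 2q\le s$. For either level, \eqref{eq: V1V0} and $s\ge0$ give
\begin{align}
V(u+w_+)\le V_0(u+w_+)+\frac{\delta s}{qC}.\label{eq: overshoot}
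\end{align}
As $V_0$ has slope $-1/C$, \eqref{eq: surplus} and \eqref{eq: overshoot} yield
\begin{align*}
qV(u+w_+)+pV(u+w_-)&\le V_0(u)-\frac{C+\delta s}{C}+\frac{\delta s}{C}\\
&=V(u)-1.
\end{align*}
This proves the lemma in both cases.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm: main}]
Let $Z_t=V(U_i(\min\{t,\tau\}))$. We first check that $Z_t\ge0$. By \eqref{eq: half step}, $pC_2\ge2p\log 2q$, and then \eqref{eq: C} gives $C\le\delta\log 2q$. Hence
\begin{align*}
\delta A\ge(\delta+2p-q)\log 2q=p\log 2q>0.
\end{align*}
Since $k(u)C_2\ge u$, both terms of $V(u)$ are nonnegative whenever $u\le(n+1)C_2$. The process $U_i$ starts at or below $0$, is below $nC_2$ at all times before $\tau$, and rises by at most $C_2$ per step. Thus $Z_t\ge0$.

The event $\{\tau>t\}$ is determined by $Y^t$. On this event Lemma~\ref{lem: drift} applies, and outside it $Z_{t+1}=Z_t$. Each $Z_t$ takes finitely many values, so we may take expectations to get
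\begin{align*}
\Pr\{\tau>t\mid\theta=i\}\le\E[Z_t\mid\theta=i]-\E[Z_{t+1}\mid\theta=i].
\end{align*}
Sum over $0\le t<N$, use $Z_N\ge0$, and let $N\to\infty$:
\begin{align*}
\E[\tau\mid\theta=i]&\le Z_0=\frac{n+1}{\delta}+\frac{A+\log(M-1)}{C}\\
&=\frac{\log(M-1)+\log 2q}{C}+\frac n\delta+\frac p\delta\left(\frac{C_2}{C}-\frac1\delta\right).
\end{align*}
The last line uses \eqref{eq: A} and $1/\delta-q/\delta^2=-p/\delta^2$. Since $1/\delta=C_2/C_1$, this is \eqref{eq: main}.
\end{IEEEproof}

\begin{remark}
The potential can be read as a budget for the remaining time. The first term of \eqref{eq: Vk} is the mean time a walk with drift $\delta$ takes from level $k$ to level $n+1$. The factor $(p/q)^k$ is the probability that this walk, if never stopped, returns to level $0$. It then lands $kC_2-u$ below zero, and that distance is charged at the rate $1/C$ of the communication phase. An upward step that exceeds $\log 2q$ by $s$ adds at most $\delta s/C$ to the mean potential through overshoot, and the surplus drift in \eqref{eq: surplus} repays this amount.
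\end{remark}

\begin{remark}
The argument also avoids a gap in the original proof. In the proof of \cite[Lemma~5]{Yang2020}, the mean of the increment that first carries $U_i$ into $[0,\infty)$ is bounded by $C_1$, using an estimate established for deterministic times. For $M\ge3$ that increment is always an upward step, so it is at least $\log 2q$ by Lemma~\ref{lem: step}. At $p=0.4$, however, $\log 2q\approx0.263$ while $C_1\approx0.117$. Theorem~\ref{thm: main} shows that \eqref{eq: YW} is nevertheless correct for every $0<p<1/2$.
\end{remark}

\section{Numerical Comparison}
\label{sec: numerical}

After $\log(M-1)$ is replaced by $\log M$, both bounds above have the form $\E[\tau]\le(\log M)/C+K$. So do the two bounds of Yang \emph{et al.} \cite[Ths.~4 and~7]{Yang2022}. With $B=\log\frac{1-\epsilon}{\epsilon}$ and $\beta=1-\frac{p\epsilon}{q(1-\epsilon)}$, their constants for the BSC are, respectively,
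\begin{align*}
K'={}&\frac{B+C_2}{C_1}+\frac{q\beta}{\delta}\left(\frac{C_2}{C}-\frac{C_2}{C_1}\right),\\
K''={}&\frac{B+C_2}{C_1}+\frac{\log 2q}{qC}
+\frac{p\beta}{\delta}\left(\frac{C_2}{C}-\frac{C_2}{C_1}+\frac{\log 2q}{qC}\right).
\end{align*}

\begin{table}[t]
\centering
\caption{The constant $K$, in channel uses, for $\epsilon=10^{-3}$}
\label{tab: constants}
\begin{tabular}{ccccc}
\toprule
$p$ & Theorem~\ref{thm: YW} & $K'$ & $K''$ & Theorem~\ref{thm: main}\\
\midrule
$0.05$ & $9.26$ & $8.83$ & $5.43$ & $4.90$\\
$0.11$ & $11.17$ & $10.94$ & $8.32$ & $7.46$\\
$0.40$ & $132.36$ & $135.55$ & $165.68$ & $129.33$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab: constants} evaluates the four constants. In the setting $p=0.05$ simulated in \cite{Yang2020}, Theorem~\ref{thm: main} lowers the bound of Theorem~\ref{thm: YW} by more than four channel uses. At $p=0.4$, both $K'$ and $K''$ exceed the constant of Theorem~\ref{thm: YW}, so neither of them yields that theorem in general. Theorem~\ref{thm: main} improves on Theorem~\ref{thm: YW} for all $p$, $M$, and $\epsilon$ considered here. We do not claim that it improves on $K'$ and $K''$ for all parameters.

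\begin{thebibliography}{13}

\bibitem{Shannon1956}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.

\bibitem{Burnashev1976}
M.~V. Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' \emph{Probl. Peredachi Inf.}, vol.~12, no.~4, pp.~10--30, 1976.

\bibitem{Horstein1963}
M.~Horstein, ``Sequential transmission using noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~9, no.~3, pp.~136--143, 1963.

\bibitem{Shayevitz2011}
O.~Shayevitz and M.~Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1186--1222, 2011.

\bibitem{Polyanskiy2011}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~4903--4925, 2011.

\bibitem{Naghshvar2012}
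M.~Naghshvar, M.~Wigger, and T.~Javidi, ``Optimal reliability over a class of binary-input channels with feedback,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.

\bibitem{Naghshvar2015}
M.~Naghshvar, T.~Javidi, and M.~Wigger, ``Extrinsic Jensen--Shannon divergence: Applications to variable-length coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, pp.~2148--2164, 2015.

\bibitem{Yang2020}
H.~Yang and R.~D. Wesel, ``Finite-blocklength performance of sequential transmission over BSC with noiseless feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020. Numbering follows arXiv:1902.00593.

\bibitem{Yang2022}
H.~Yang, M.~Pan, A.~Antonini, and R.~D. Wesel, ``Sequential transmission over binary asymmetric channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, 2022. Statements and numbering follow arXiv:2111.15042.

\bibitem{Antonini2024}
A.~Antonini, R.~Gimelshein, and R.~D. Wesel, ``Achievable rates for low-complexity posterior matching over the binary symmetric channel,'' \emph{IEEE Trans. Inf. Theory}, 2024.

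\bibitem{Yavas2026}
R.~C. Yavas, ``Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding,'' arXiv:2604.03038, 2026.

\bibitem{Burnashev1975}
M.~V. Burnashev and K.~Sh. Zigangirov, ``On one problem of observation control,'' \emph{Probl. Peredachi Inf.}, vol.~11, no.~3, pp.~44--52, 1975.

\bibitem{Foster1953}
F.~G. Foster, ``On the stochastic matrices associated with certain queuing processes,'' \emph{Ann. Math. Statist.}, vol.~24, no.~3, pp.~355--360, 1953.

\end{thebibliography}

\end{document}
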